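# Fractional Diffusion as a Macroscopic Manifestation of Smooth Hamiltonian Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the space-time fractional diffusion equation from Hamilton's equations with two degrees of freedom, without noise, heat bath or closure approximation. For every spatial order $0<\mu\le2$ and temporal order $0<\nu\le1$, we construct a smooth periodic mechanical system whose position obeys this equation in a generalized Van Hove limit. The result holds for every absolutely continuous initial distribution on the energy surface, and for $\mu<2$ the diffusion coefficient is found in closed form. We also construct smooth Hamiltonians that produce Lévy diffusion with a compact regular energy surface, and hence with bounded velocity. Fractional derivatives can therefore arise at the macroscopic level with no loss of microscopic differentiability.

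## I. INTRODUCTION

Anomalous transport is commonly described by the equation

$$
\partial_t^{\nu}\rho=-D\,(-\partial_X^2)^{\mu/2}\rho ,\qquad 0<\mu\le2,\quad 0<\nu\le1, \tag{1}
$$

where $\partial_t^\nu$ is the Caputo derivative. Its probabilistic origin is well understood: it governs the limit of a random walk with long jumps and long waiting times [1]. Its mechanical origin is less clear, although simulations have long displayed Lévy flights in Hamiltonian flows [2].

Grigolini, Rocco and West [3] proposed to connect fractional derivatives with Hamiltonian dynamics by generalizing the Van Hove limit. They treated the two derivatives separately. For the time derivative they postulated a power-law memory kernel. For the space derivative, with $1<\mu<2$, they replaced the velocity by a two-valued variable and postulated a propagator. They concluded that microscopic non-differentiability has to be introduced, either by this procedure or by the round-off and time discretization of a simulation.

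Rigorous results have since been obtained in several directions. Fractional equations follow from infinite heat baths [4] and from oscillator chains with noise [5]. With finitely many degrees of freedom and no noise, the closest results are the following.

- The winding of geodesics on a hyperbolic surface of finite area obeys a Cauchy law, the case $\mu=\nu=1$ [6]. Other indices occur for Patterson–Sullivan measures, which are then singular with respect to the Liouville measure [7]. Growth estimates are known for the winding in Weil–Petersson type cusps [8].
- Stable laws hold for the collision map of billiards with flat cusps [9], and for billiard flows with unbounded horns and index in $(1,2)$ [10].
- For billiards with cusps of infinite area, Lenci, Pène and Zhang [11] recently proved that time integrals of centered, compactly supported Hölder observables converge to a time-changed Brownian motion. This is the case $\mu=2$, $\nu<1$.
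- Stable laws hold for intermittent and almost Anosov flows [12]. In the volume-preserving examples of Ref. [13], however, they require unbounded observables.

To our knowledge, Eq. (1) has not been derived from a Hamiltonian flow with both derivatives fractional. Nor has Lévy diffusion been proved for a smooth Hamiltonian with a compact energy surface. The aim of this paper is to do both.

We take the generalized Van Hove limit in the form

$$
X_\lambda(t)=\lambda\,[X(\lambda^{-\mu/\nu}t)-X(0)],\qquad \lambda\to0, \tag{2}
$$

with the Hamiltonian $H$ fixed. Let $L$ be a nondegenerate symmetric $\mu$-stable Lévy process. Let $Z$ be the inverse of an independent $\nu$-stable subordinator, so that $Z(t)\propto t$ when $\nu=1$. We say that *the limit holds* if all multi-time distributions of $X_\lambda(t)$ converge to those of $L(Z(t))$, for every initial distribution that is absolutely continuous with respect to the Liouville measure on $H=0$. The limiting density then solves Eq. (1). We prove two statements.

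**Result I.** *For every $0<\mu\le2$ and $0<\nu\le1$, the limit holds for a Hamiltonian*

$$
H=\frac{p_X^2+p_Y^2}{2M(X,Y)}+V(X,Y), \tag{3}
$$

*with $M>0$ and $V$ periodic in $X$ and $C^\infty$ on the plane with the points $(2n,0)$ removed. If $\mu>\nu/(1+\nu)$, then $V$ is constant and the motion is free motion on a negatively curved surface. For $\mu<2$, the coefficient $D$ is given by Eqs. (22) and (23).*

**Result II.** *For $\nu=1$ and $\mu=\frac53,\frac75,\frac97,\dots$, the limit holds for a $C^\infty$ time-reversible Hamiltonian on the cotangent bundle of a closed surface, whose energy surface $H=0$ is compact and regular. Here $X$ is the displacement along an infinite cyclic cover, and $\dot X$ is smooth and bounded.*

Several of our tools are borrowed. We use the continued-fraction coding of geodesics [14], the description of a symmetric scatterer by its twist [10,15], and the decomposition of geodesics according to common perpendiculars [16]. The symbolic dynamics follows the method of Ref. [17], and the passage from mixing to stable processes follows Ref. [18]. What is new is the construction of Hamiltonians for which all these steps can be carried out exactly.

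Section II introduces the two models and reduces their motion to jumps and waiting times. Section III takes the limit in the Heisenberg picture. Section IV passes to the Schrödinger picture and evaluates $D$. Section V contains concluding remarks. Appendix 1 proves a mixing criterion, and Appendix 2 verifies it for both models.

## II. THE VAN HOVE LIMIT: TWO SPECIFIC MODELS

The limit (2) contains that of Ref. [3]. If we rescale times by $T$ and velocities by $W$, then $\lambda=WT$. For $\nu=1$ and $\mu=1+\beta$, keeping $\lambda^\mu/T$ fixed amounts to keeping $T^\beta W^{1+\beta}$ fixed, which is the prescription adopted there.

### A. A particle on a surface with three ends

Let $S$ be the sphere with three punctures, realized as the quotient of the hyperbolic half-plane $z=u+i\eta$ by $\Gamma(2)$. It consists of two ideal triangles, which lift to the Farey tessellation. We call a *frame* any half-plane coordinate in which this tessellation has its standard position. Modulo $\Gamma(2)$, a frame is specified by its orientation $\epsilon=\pm1$ and by the label $\gamma=(j^-,j)$. Here $j^-\ne j$, both in $\{0,1,2\}$, are the cusps located at $0$ and at $\infty$.

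Fix a large constant $h\ge3$. In the end $\eta>h$ of the cusp $j$, replace the metric by

$$
ds^2=\frac{du^2+m_j(\eta)^2d\eta^2}{\eta^2},\qquad \eta\,m_j(\eta)=hF_j(\eta/h). \tag{4}
$$

The profile $F_j$ is any smooth function with $F_j'>0$, equal to $v$ for $v\le1$ and to $v^{\alpha_j}$ for large $v$. The curvature $-(\eta m_j)'/m_j^3$ is negative. We take $F_1=F_2$ and

$$
\alpha_1=\alpha_2=1/\mu,\qquad \alpha_0=1+1/\nu .
$$

When $\mu=2$ we take instead $\alpha_1=\alpha_2=1/3$. When $\nu=1$ we take instead $F_0(v)=v$.

The Hamiltonian is $H=(|p|^2-1)/2w$. We set $w=1$ everywhere, except that for $\mu\le\nu/(1+\nu)$ we set $w=1/m_j$ in the ends 1 and 2. The orbits on $H=0$ are geodesics, traversed with $dt=w\,ds$.

The substitution $\eta\mapsto\int_0^\eta m_j$ identifies $S$ conformally with the unmodified surface. The modular function therefore maps $S$ conformally onto $\mathbb C\setminus\{0,1\}$, with the ends $1,2,0$ sent to $0,\infty,1$. Write this function as $e^{i\pi(X+iY)}$. Then $H$ takes the form (3), and the triangles become the strips $n<X<n+1$. In any frame, $X$ changes by $\epsilon\kappa_j$ from one vertical edge to the next, where $(\kappa_0,\kappa_1,\kappa_2)=(0,1,-1)$. By periodicity, $X-\epsilon\kappa_ju$ is bounded on $\eta>1/e$.

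We now compute a return map. In each frame, consider the hyperbolic geodesics from $-y$ to $1/x$, with $0<x,y<1$. Take as a section their tangent vectors at the point nearest to $i$. This point lies at distance $\operatorname{arsinh}[|x-y|/(1+xy)]<1$ from $i$, so its height is between $1/e$ and $e$. The ends other than the one at $\infty$ lie below the height $1/h<1/e$.

The orbit starts along a semicircle of diameter $d=y+1/x$. Since $p_u=2/d$ is conserved, it rises to the height $R=d/2$ with $du/d\eta=\eta m_j/\sqrt{R^2-\eta^2}$. It then descends along the original semicircle translated by $G_j(d)-d$, where

$$
G_j(d)=2h\int_0^{\pi/2}F_j\!\left(\frac{d\sin\varphi}{2h}\right)d\varphi . \tag{5}
$$

The function $G_j$ is increasing and equals $d$ for $d\le2h$. With $I(s)=\int_0^{\pi/2}\sin^s\varphi\,d\varphi$, dominated convergence gives $G_j(2R)\sim2hI(\alpha_j)(R/h)^{\alpha_j}$.

Write the endpoint of the descending semicircle as $a+x'$, with $a\ge1$ an integer and $0<x'<1$. The change of frame $z\mapsto1/(\bar z-a)$ sends $a+i$ to $i$, and sends this semicircle to the geodesic from $-y'$ to $1/x'$. The orbit thus returns to the section, with

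$$
d=y+\frac1x=x'+\frac1{y'},\qquad G_j(d)=a+y+x' . \tag{6}
$$

The orientation $\epsilon$ is reversed. The new label is $(j,j^-)$ if $a$ is even and $(j,3-j-j^-)$ if $a$ is odd.

Equation (6) can be solved uniquely in either time direction. Moreover, with $s=a+y+x'$ and $g=G_j^{-1}$,

$$
\frac{dx\,dy}{(1+xy)^2}=\frac{g'(s)}{g(s)^2}\,dy\,dx'=\frac{dx'\,dy'}{(1+x'y')^2}.
$$

The return map therefore preserves the probability $P$ that is uniform on the six labels and has density $1/[\ln2\,(1+xy)^2]$. We denote averages over $P$ by $\langle\cdot\rangle$. Under $P$,

$$
P(R>r)=\frac1{2r\ln2},\qquad r\ge1. \tag{7}
$$

Almost every orbit reaches the section. Indeed, by ergodicity of the hyperbolic geodesic flow it enters an end. Almost surely $p_u\ne0$ there, and the orbit descends to the section as above. Since the section is transversal to the flow, an absolutely continuous initial distribution produces an absolutely continuous distribution on it.

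The symbol of a step is $\sigma=(\gamma,a)$. Between the points $i$ of successive frames, $X$ changes by $\epsilon J$ with $J=\kappa_ja$. Since $u$ increases during a step, $X(t)$ stays within a bounded distance of the interval between these two values. The variable $J$ is symmetric, and $a=G_j(d)+O(1)$. For $\mu<2$, Eq. (7) thus gives

$$
P(|J|>z)\sim A_Jz^{-\mu},\qquad A_J=\frac{[2hI(1/\mu)]^\mu}{3h\ln2}. \tag{8}
$$

For $\mu=2$, the variable $J$ is unbounded and has finite variance.

The duration of a step is the hyperbolic length plus the correction from the end:

$$
\tau=\frac12\ln\frac{(1+x^{-2})(1+y'^{-2})}{(1+y^2)(1+x'^2)}
+2\int_h^R\frac{(wm_j-1)\,R\,d\eta}{\eta\sqrt{R^2-\eta^2}} . \tag{9}
$$

The integral is absent if $R\le h$, and the first term is $2\ln d+O(1)$. For $j=1,2$, our choice of $w$ gives $\tau=O(R^{s})$ with some $s<1/\nu$. These durations therefore have a finite moment of order greater than $\nu$. In particular, $\langle\tau\rangle<\infty$ when $\nu=1$.

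For $j=0$ and $\nu<1$, Eq. (9) gives $\tau\sim2I(1/\nu-1)(R/h)^{1/\nu}$. Define $\hat\tau(\sigma)$ to be the infimum of $\tau$ over steps with symbol $\sigma$ if $j=0$, and zero otherwise. Then $\tau/\hat\tau\to1$ uniformly as $a\to\infty$ with $j=0$, and

$$
P(\hat\tau>t)\sim A_\tau t^{-\nu},\qquad A_\tau=\frac{[2I(1/\nu-1)]^\nu}{6h\ln2},\qquad \hat\tau J=0 . \tag{10}
$$

### B. A compact energy surface

Let $\mu=(2l+1)/(2l-1)$, with $l\ge2$ an integer. Now let $S$ be a closed hyperbolic surface of genus two, with an oriented non-separating simple closed geodesic $\mathcal C$ of small length $\ell$. Let $dX$ be a closed one-form with integer periods and with period one along $\mathcal C$.

By the collar lemma, $\mathcal C$ has a neighborhood with metric $dr^2+\cosh^2r\,du^2$, whose width tends to infinity as $\ell\to0$. In this collar $c=p_u$ is conserved, and the orbits with $|c|<1$ are those that cross $\mathcal C$. For them, the energy surface of the geodesic flow is $p_r=\pm\varpi_0$, with $\varpi_0=(1-c^2/\cosh^2r)^{1/2}$.

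Let $Q(r,z)$ be the real root of $Q(Q^{2l}+r^{2l})=z$. We deform the energy surface to $p_r=\pm\varpi$, where

$$
\varpi=\varpi_0+\delta_0\,\chi(r)\chi_1(c)\left[Q(r,c-\tfrac12)-Q(r,c+\tfrac12)\right]+\chi_2(r)B(c). \tag{11}
$$

The functions $\chi,\chi_1,\chi_2,B$ are smooth and compactly supported. Both $\chi_1$ and $B$ are even and supported in $(-1,1)$. We take $\chi=1$ near $0$, $\chi_1=1$ near $\pm\frac12$, and $\int\chi_2\,dr=1$. The constant $\delta_0>0$ is small.

The function $\varpi$ is smooth except at $r=0$, $c=\pm\frac12$, but the *surface* is smooth there too. Near such a point, $p_r$ equals $\pm\delta_0Q$ plus a smooth function of $(r,c)$, so that $(r,c,Q)$ are smooth coordinates. In these coordinates the surface is $c\mp\frac12=Q(Q^{2l}+r^{2l})$. These points correspond to ballistic periodic orbits.

On either sheet $du/dr=-\partial p_r/\partial c$. The only effect of the deformation on a crossing orbit is therefore a translation along $\mathcal C$ by $-K'(c)$, where $K(c)=\int(\varpi-\varpi_0)\,dr$. Set

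$$
\Theta(c)=2\operatorname{artanh}c-K'(c). \tag{12}
$$

By homogeneity, $\int Q\,dr=C\operatorname{sgn}(z)|z|^{1-1/\mu}$ with $C>0$. The integral $\int(1-\chi)Q\,dr$ is smooth in $z$. Hence, near $c=\pm\frac12$,

$$
\Theta(c)=\mp C'|c\mp\tfrac12|^{-1/\mu}+\text{smooth},\qquad C'>0 . \tag{13}
$$

On the intervals $(-1,-\frac12)$ and $(\frac12,1)$, the function $\Theta$ runs from $-\infty$ to $+\infty$. On $(-\frac12,\frac12)$ it runs from $+\infty$ to $-\infty$. It is monotone near all the endpoints. The term $-B'$ can be any smooth odd function of compact support in $(-1,1)$, so we may choose $B$ such that $\Theta'\ne0$ throughout each interval. Then

$$
\inf|\Theta'|>0,\qquad |\Theta''|\le C\,\Theta'^2 . \tag{14}
$$

With $\delta_0$ small and $\chi_2$ sufficiently spread out, $\varpi$ is positive. We choose $\ell$ last, so small that the collar contains the deformation. The deformed surface is compact and smooth, and it bounds a region symmetric under $p\mapsto-p$. We take for $H$ any smooth function, even in $p$ and negative in that region, that has this surface as its regular zero level.

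Between two crossings of $\mathcal C$, the orbit follows a geodesic arc. We label the arc by the oriented common perpendicular $\gamma$, from $\mathcal C$ to $\mathcal C$, to which it is homotopic. Its length is denoted by $L_\gamma$. The coordinates of the arc are the values $\zeta$ and $\xi$ of $c$ at its beginning and end. The return map preserves the normalized flux $P\propto dc\,du$, so $\xi$ is uniform on $(-1,1)$. The mean return time is finite by Kac's formula. Almost every orbit crosses $\mathcal C$, because almost every geodesic does and the values $c=\pm\frac12$ have measure zero.

Mark a point on $\mathcal C$, and measure the feet of the perpendiculars from it in $[0,\ell)$. In the universal cover, the signed distance from the final foot of $\gamma$ to the initial foot of the next perpendicular $\gamma'$ is $a\ell$ plus the difference of these two positions, with $a\in\mathbb Z$. Appendix 2 shows that

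$$
a\ell=\Theta(\xi)+O(1). \tag{15}
$$

The symbol $\sigma$ consists of $\gamma$, the integer $a$, and the one of the three intervals that contains $\xi$.

Closing $\gamma$ through the marked point gives a loop on which $dX$ has period $n(\gamma)=O(L_\gamma)$. Between successive lifts of the marked point, $X$ changes by $J=n(\gamma)+a$. The label $\gamma$ has probability of order $e^{-L_\gamma}$ (Appendix 2). The number of labels with $L_\gamma\le L$ is $O(e^{\delta L})$ for some $\delta<1$, because a finitely generated Fuchsian group of the second kind has exponent of convergence less than one [19]. Thus $n(\gamma)$ has moments of all orders. Since $\Theta$ is odd, Eqs. (13) and (15) give

$$
P(J>z)\sim P(J<-z)\sim\tfrac12A_Jz^{-\mu},\qquad A_J>0 . \tag{16}
$$

The difference between $X(t)$ and its value at the current marked point is an almost everywhere finite function of the phase point. The Liouville measure is finite and invariant. For an absolutely continuous initial distribution, this difference is therefore bounded in probability, uniformly in $t$.

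## III. THE HEISENBERG PICTURE: ORDINARY AND FRACTIONAL RELAXATION

In both models the displacement is built from the jumps $\epsilon_kJ(\sigma_k)$. The signs $\epsilon_k$ alternate in the first model, where we condition on $\epsilon_0$, and they equal one in the second. Appendices 1 and 2 prove that the symbols determine the point of the section, and that for some $\theta<1$

$$
|P(\mathcal E\cap\mathcal F)-P(\mathcal E)P(\mathcal F)|\le C\theta^nP(\mathcal E)P(\mathcal F). \tag{17}
$$

Here $\mathcal E$ depends on the symbols $\sigma_k$ with $k\le0$, and $\mathcal F$ on those with $k\ge n\ge1$.

In particular, the return map is ergodic. In the second model, $X(t)/t$ therefore tends to $\langle J\rangle/\langle\tau\rangle$ in probability. Since $\dot X$ is bounded and odd in $p$, its Liouville average vanishes, and so $\langle J\rangle=0$.

Put $N=\lambda^{-\mu}$ and

$$
L_N(s)=\lambda\sum_{0\le k<Ns}\epsilon_kJ(\sigma_k),\qquad U_N(s)=N^{-1/\nu}\sum_{0\le k<Ns}\tau_k .
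$$

We show that these converge jointly, each in the Skorokhod $J_1$ topology, to independent Lévy processes with

$$
\langle e^{ikL(s)}\rangle=e^{-sb_J|k|^\mu},\qquad \langle e^{-zU(s)}\rangle=e^{-sb_\tau z^\nu}. \tag{18}
$$

It suffices to work with the distribution $P$. Indeed, any density with respect to $P$ can be approximated in $L^1$ by a function of finitely many symbols. By Eq. (17), such a density has a vanishing influence on distant symbols, and finitely many steps do not affect the limit. Statements that hold almost surely or in probability carry over by absolute continuity.

We shall use Gordin's decomposition [20]. For a function $f(\sigma)$ with zero mean, let $r_k$ be the sum over $n\ge1$ of the conditional means of $\epsilon_{k+n}f(\sigma_{k+n})$, given the symbols up to $k$. Equation (17) gives $|r_k|\le C\langle|f|\rangle$. The variables

$$
Y_k=\epsilon_kf(\sigma_k)+r_k-r_{k-1}
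$$

are martingale differences, and the sequence $\epsilon_kY_k$ is stationary. By Doob's inequality,

$$
\Big\langle\max_{n\le N}\Big|\sum_{k<n}\epsilon_kf(\sigma_k)\Big|^2\Big\rangle\le CN\langle f^2\rangle . \tag{19}
$$

### A. Ordinary statistical mechanics

If $\nu=1$, the ergodic theorem gives $U_N(s)\to s\langle\tau\rangle$, so that $b_\tau=\langle\tau\rangle$.

If $\mu=2$, take $f=J$. The invariance principle for martingales [20] applies because $Y_k^2$ is stationary, ergodic and integrable. It shows that $L_N$ tends to a Brownian motion with $b_J=\langle Y_0^2\rangle/2$. This constant is positive, since $J$ is unbounded while $r_k$ is bounded.

### B. Non-ordinary statistical mechanics

Let $\nu<1$. For each $\delta>0$ we have $|\tau-\hat\tau|\le\delta\hat\tau+C_\delta$ on the steps with $j=0$. The other steps have a finite moment of order greater than $\nu$, so their total duration is $o(N^{1/\nu})$ in probability. Once the sums of $\hat\tau$ are shown to converge, it follows that replacing $\tau$ by $\hat\tau$ does not alter the limit.

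Suppose that $\mu<2$ and $\nu<1$, and consider the points

$$
\big(k/N,\ \lambda\epsilon_kJ(\sigma_k),\ N^{-1/\nu}\hat\tau(\sigma_k)\big).
$$

The event that the last two coordinates lie outside a fixed neighborhood of zero depends on one symbol and has probability $O(1/N)$. By Eq. (17), the joint probability of $m$ such events at distinct times is at most $C^m$ times the product of their probabilities. The ratio of the two tends to one when the times are far apart. All factorial moments of the counts therefore converge to those of a Poisson process.

By Eqs. (8) and (10), the intensity of this process has the tails $A_Jz^{-\mu}$ and $A_\tau t^{-\nu}$, and is symmetric in the jump. It is carried by the two axes, since $\hat\tau J=0$. Large jumps and long waits thus become independent. If only one of the two exponents is anomalous, the same argument applies to that coordinate alone, using Eq. (16) for the second model.

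It remains to remove the small terms. Waits below $\delta N^{1/\nu}$ contribute $O(\delta^{1-\nu})$ to the mean of $U_N$. For jumps below $\delta/\lambda$, apply Eq. (19) to the truncated and centered $J$. Their maximal contribution to $L_N$ has mean square $O(\delta^{2-\mu})$. The centering vanishes by symmetry in the first model. In the second it contributes

$$
N\lambda\langle J1_{|\lambda J|\le\delta}\rangle=-N\lambda\langle J1_{|\lambda J|>\delta}\rangle\to0,
$$

by Eq. (16). Letting $N\to\infty$ and then $\delta\to0$ proves Eq. (18), with

$$
b_J=\frac{\pi A_J}{2\Gamma(\mu)\sin(\pi\mu/2)},\qquad b_\tau=\Gamma(1-\nu)A_\tau . \tag{20}
$$

For $\mu=2$ and $\nu<1$, independence needs one more observation. By Eq. (17), any joint limit of $(L_N,U_N)$ has stationary independent increments. One component is continuous and the other is a pure jump process, so they are independent by the Lévy–Itô decomposition.

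We now return to physical time. By Skorokhod's representation, we may assume that the convergence is almost sure. Since $U$ is strictly increasing, the number of steps completed by the time $N^{1/\nu}t$, divided by $N$, converges to $Z(t)=\inf\{s:U(s)>t\}$. By Section II, $X_\lambda(t)$ lies between the values of $L_N$ before and after the current step, up to an error that vanishes in probability. Because $L$ and $U$ are independent, $L$ is almost surely continuous at $Z(t)$. Both values therefore tend to $L(Z(t))$, simultaneously for any finite set of times. **This proves that the limit holds in both models.**

The Laplace transform of $P(Z(t)>s)$ with respect to $t$ is $z^{-1}e^{-sb_\tau z^\nu}$. Hence the relaxation function $\phi_k(t)=\lim\langle e^{ikX_\lambda(t)}\rangle$ has the transform $z^{\nu-1}/(z^\nu+D|k|^\mu)$, with $D=b_J/b_\tau$. That is,

$$
\phi_k(t)=\sum_{n\ge0}\frac{(-D|k|^\mu t^\nu)^n}{\Gamma(1+n\nu)} . \tag{21}
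$$

This is the Mittag-Leffler relaxation of Glöckle and Nonnenmacher [21], obtained here without assuming a memory kernel.

## IV. SCHRÖDINGER PICTURE: GAUSSIAN AND LÉVY DIFFUSION

The function (21) satisfies $\partial_t^\nu\phi_k=-D|k|^\mu\phi_k$ with $\phi_k(0)=1$. The distribution of $X_\lambda(t)$ therefore converges weakly to the solution of Eq. (1) with $\rho(X,0)=\delta(X)$. Only the coefficient remains to be evaluated.

### A. Ordinary statistical mechanics

For $\mu=2$ the spatial operator is the ordinary second derivative, and $D=\langle Y_0^2\rangle/2b_\tau>0$. The diffusion is normal when $\nu=1$. In that case $b_\tau=\langle\tau\rangle$ can be computed for the first model, for any $\mu$.

By invariance of $P$, the first term of Eq. (9) has mean $-\langle\ln x\rangle-\langle\ln y\rangle=\pi^2/(6\ln2)$. For the second term we use Eq. (7) and the integral

$$
\int_\eta^\infty\frac{dR}{R\sqrt{R^2-\eta^2}}=\frac{\pi}{2\eta}.
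$$

This gives

$$
\langle\tau\rangle=\frac{\pi}{6\ln2}\Big[\pi+\sum_j\int_h^\infty(wm_j-1)\frac{d\eta}{\eta^2}\Big]=\frac{\pi\mathcal A}{12\ln2},
$$

where $\mathcal A$ is the integral of $w$ over $S$. For free motion, $\mathcal A$ is the area.

### B. Non-ordinary statistical mechanics

For the first model with $\mu<2$ and $\nu<1$, Eqs. (8), (10) and (20) yield

$$
D=\frac{\pi\,[2hI(1/\mu)]^\mu}{\Gamma(\mu)\sin(\pi\mu/2)\,\Gamma(1-\nu)\,[2I(1/\nu-1)]^\nu}. \tag{22}
$$

For $\mu<2$ and $\nu=1$ we obtain instead

$$
D=\frac{2\,[2hI(1/\mu)]^\mu}{h\mathcal A\,\Gamma(\mu)\sin(\pi\mu/2)} . \tag{23}
$$

This completes Result I. For the unmodified surface, $\mu=1$ and $\mathcal A=2\pi$. The auxiliary constant $h$ then cancels, and we recover a Cauchy law, as in Ref. [6], with $D=2/\pi$.

For the second model, $D=b_J/\langle\tau\rangle$ is positive and finite, which completes Result II.

## V. CONCLUDING REMARKS

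The connection proposed in Ref. [3] can be established exactly, for both derivatives at once and over the whole range of exponents. The conclusion about non-differentiability, however, has to be revised. In the model of Section II B the vector field is smooth, the energy surface is compact, and the velocity varies continuously. The only randomness lies in the initial condition, whose density may have arbitrarily small support. The exact flow nevertheless produces Lévy diffusion.

The absence of time-scale separation does not require long memory between successive steps, which decorrelate exponentially by Eq. (17). The anomalous exponents come from single passages through regions where the motion is integrable, and they are fixed by the geometry of those regions.

Our Hamiltonians are constructed for this purpose. The first has a noncompact energy surface. The second is not convex in the momenta and provides only a discrete set of exponents. We make no claim about generic Hamiltonians or about the egg-crate potential of Ref. [2], where Lévy flights are attributed to hierarchies of islands.

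## APPENDIX 1

We prove Eq. (17) for an invertible map that preserves a probability $P$ on a countable union of equal squares, with labels $\gamma$ and coordinates $(\xi,\zeta)$. The labels fall into finitely many classes. Each symbol $\sigma$ specifies the present label and the class of the next label $\gamma'$, and every member of that class is allowed. To each allowed pair $(\sigma,\gamma')$ corresponds a branch

$$
\xi=\Phi(\xi',\zeta),\qquad \zeta'=\Psi(\xi',\zeta),
$$

with $(\xi',\zeta)$ ranging over the whole square. The branches partition the section up to a null set. We assume the following.

**(a)** We have $|\Phi_{\xi'}|+|\Phi_\zeta|\le\frac12$, and likewise for $\Psi$. The second derivatives of $\Phi$ and $\Psi$ are uniformly bounded.

**(b)** The density of $P$ is $P_\gamma e^{\varphi}$, where $P_\gamma$ is the probability of the label. Also $|\Phi_{\xi'}|=\beta_\sigma P_{\gamma'}e^{\tilde\varphi}$, with constants $\beta_\sigma>0$. The functions $\varphi$ and $\tilde\varphi$ and their first derivatives are uniformly bounded.

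**(c)** The graph of transitions between classes is irreducible and aperiodic.

Fix a word $\mathbf a=\sigma_1\dots\sigma_n$, a left boundary datum $\zeta_1$, and a right boundary datum $(\gamma_{n+1},\xi_{n+1})$. By (a), each pair $(\xi_k,\zeta_{k+1})$ is a $\frac12$-Lipschitz function of the two neighboring pairs in the maximum norm. The contraction principle then gives a unique orbit segment.

If two words agree within distance $r$ of the position $k$, their orbits differ there by $O(2^{-r})$. A common end with the same boundary datum does not count as a disagreement. In particular, a two-sided sequence of symbols determines the point.

At fixed $\zeta_1$, let $q_k=d\zeta_k/d\xi_k$ and $v_k=d\xi_k/d\xi_{k+1}$. Then $q_1=0$ and

$$
v_k=\frac{\Phi_{\xi'}}{1-\Phi_\zeta q_k},\qquad q_{k+1}=\Psi_{\xi'}+\Psi_\zeta q_kv_k .
$$

Induction with (a) gives $|q_k|\le1$, $|v_k|\le\frac12$ and $|\partial q_{k+1}/\partial q_k|\le\frac12$. For two words as above, the slopes $q_k$ thus differ by $O(r2^{-r})$. By (b), the quantities

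$$
\ell_k=\ln|v_k|-\ln(\beta_{\sigma_k}P_{\gamma_{k+1}})
$$

are bounded and differ by $O(\theta_0^r)$, with $\theta_0=2/3$.

Changing variables from $\xi_1$ to $\xi_{n+1}$, we find that the probability of the word is

$$
P[\mathbf a]=\Big(\prod_{k=1}^nP_{\gamma_k}\beta_{\sigma_k}\Big)\sum_{\gamma_{n+1}}P_{\gamma_{n+1}}\iint e^{\mathcal S_{\mathbf a}}\,d\zeta_1\,d\xi_{n+1},\qquad
\mathcal S_{\mathbf a}=\varphi(\xi_1,\zeta_1)+\sum_{k=1}^n\ell_k .
$$

Consider an allowed concatenation $\mathbf{abc}$ in which $\mathbf b$ has length $r\ge1$. We compare $\mathcal S_{\mathbf{abc}}+\mathcal S_{\mathbf b}$ with $\mathcal S_{\mathbf{ab}}+\mathcal S_{\mathbf{bc}}$, using the same boundary datum wherever two words share an end.

Cut all four sums at the middle of $\mathbf b$. On the left, match $\mathbf{abc}$ with $\mathbf{ab}$, and $\mathbf b$ with $\mathbf{bc}$. On the right, match $\mathbf{abc}$ with $\mathbf{bc}$, and $\mathbf b$ with $\mathbf{ab}$. The errors form geometric series with sum $O(\theta_0^{r/2})$. The prefactors agree, so integration over the boundary data gives

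$$
\left|\ln\frac{P[\mathbf{abc}]\,P[\mathbf b]}{P[\mathbf{ab}]\,P[\mathbf{bc}]}\right|\le C\theta_0^{r/2}. \tag{24}
$$

This bound also holds for empty $\mathbf b$. Indeed, $\mathcal S_{\mathbf{ac}}=\mathcal S_{\mathbf a}+\mathcal S_{\mathbf c}+O(1)$, and the probabilities of the classes are bounded below.

Take $\mathbf a$ to be a single symbol. Equation (24) then shows that the logarithm of the Jacobian of the one-sided shift has exponentially small oscillation on cylinders, uniformly in the first symbol. The one-symbol cylinders have finitely many distinct images, and the shift is topologically mixing by (c). These properties define a mixing Gibbs–Markov map. Every probability-preserving map of this kind is exponentially continued-fraction mixing [22], which is the statement (17).

## APPENDIX 2

We verify (a)–(c) for the two models.

*First model.* Each of the six labels is its own class. Their transition graph is irreducible and has cycles of lengths two and three, which gives (c). With $s=a+y+x'$ and $g=G_j^{-1}$, Eq. (6) becomes

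$$
x=\frac1{g(s)-y},\qquad y'=\frac1{g(s)-x'} .
$$

Both expressions lie in $[0,1]$ for all $(x',y)\in[0,1]^2$, since $g(s)=s$ for $s\le2h$ and $g(s)\ge2h$ otherwise. We use the coordinates $\xi=\ln(1+x)$ and $\zeta=\ln(1+y)$. By symmetry, it suffices to treat $x$.

The ratios $G_j/(dG_j')$ and $d|G_j''|/G_j'$ depend only on $d/h$, and they are constant for $d\le2h$. For large $d/h$ they are bounded, because Eq. (5) with $h=1$ gives $G_j'\ge\text{const}\cdot d^{\alpha_j-1}$ and $G_j''=O(d^{\alpha_j-2})$. Hence, with $C$ independent of $h$,

$$
\frac{g'}g+\frac{|g''|}{g'}\le\frac Cs .
$$

We also have $x\le2/g$ and

$$
\frac{\partial x}{\partial x'}=-x^2g',\qquad \frac{\partial x}{\partial y}=-x^2(g'-1).
$$

Where $s\le2h$, we have $x=1/(a+x')$, so that $\Phi_\zeta=0$ and

$$
|\Phi_{\xi'}|=\frac{1+x'}{(a+x')(a+x'+1)}\le\frac12 .
$$

Where $s>2h$, both derivatives are $O(h^{-2})$. Thus the first part of (a) holds for large $h$. The quantities $x$, $xg'$ and $g''/g'$ are bounded. Therefore the second derivatives of $x$ and the gradient of $\ln(x^2g')$ are bounded too. The density of $P$ is smooth and positive on the closed square. This proves (a) and (b).

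*Second model.* There are two classes, according to the side of $\mathcal C$ from which $\gamma$ departs. The surface cut along $\mathcal C$ is connected and is not an annulus, so perpendiculars join each side to each side. This gives (c).

Consider two consecutive lifts of $\mathcal C$ at distance $L$, oriented in parallel. A geodesic leaves the first with direction cosine $c$, at signed distance $s$ from the foot of the common perpendicular. By hyperbolic trigonometry, it meets the second with direction cosine

$$
\tilde c=c\cosh L+\sqrt{1-c^2}\,\sinh s\,\sinh L .
$$

Every pair $(c,\tilde c)\in(-1,1)^2$ therefore occurs exactly once, and

$$
\frac{\partial s}{\partial\tilde c}=W_L(c,\tilde c)=\big(\sinh^2L+c^2+\tilde c^2-2c\tilde c\cosh L\big)^{-1/2}.
$$

Since $s=-\operatorname{artanh}c$ when $\tilde c=ce^{-L}$, we have

$$
s=-\operatorname{artanh}c+e_L(c,\tilde c),\qquad e_L=\int_{ce^{-L}}^{\tilde c}W_L(c,z)\,dz .
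$$

All perpendiculars are long when $\ell$ is small. Then $e_L$ and $\ln(W_L\sinh L)$ are uniformly small in $C^2$ on the closed square. The flux $dc\,ds$ has density $W_L$. Hence $P_\gamma$ is comparable to $e^{-L_\gamma}$, and the first part of (b) holds.

By time reversal, an arc arrives at signed distance $\operatorname{artanh}\xi+e^-(\xi,\zeta)$ from the final foot of $\gamma$, where $e^-$ is $e_{L_\gamma}$ up to signs. The orbit is then translated by $-K'(\xi)$. It departs at signed distance $-\operatorname{artanh}\xi+e^+(\xi,\xi')$ from the initial foot of $\gamma'$, where $e^+=e_{L_{\gamma'}}(\xi,\pm\xi')$. Thus

$$
\mathcal G\equiv\Theta(\xi)+e^-(\xi,\zeta)-e^+(\xi,\xi')=a\ell+o_{\gamma\gamma'},\qquad \zeta'=\xi , \tag{25}
$$

where $o_{\gamma\gamma'}$ is the difference of the foot positions and $|o_{\gamma\gamma'}|<\ell$. This proves Eq. (15).

By Eq. (14), for small $\ell$ the function $\mathcal G$ maps each of the three intervals of $\xi$ monotonically onto $\mathbb R$, and $\mathcal G_\xi$ is comparable to $\Theta'$. Equation (25) therefore defines a full branch $\Phi=\Psi$ for every allowed pair $(\sigma,\gamma')$. Implicit differentiation gives

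$$
|\Phi_{\xi'}|=\frac{W_{L_{\gamma'}}}{|\mathcal G_\xi|},\qquad |\Phi_\zeta|=\frac{W_{L_\gamma}}{|\mathcal G_\xi|},
$$

and both are small.

The only potentially unbounded factor in the second derivatives of $\Phi$, and in the gradient of $\ln|\mathcal G_\xi|$, is $\Theta''$. It is always divided by at least two powers of $\mathcal G_\xi$, so these quantities are bounded by Eq. (14). The same equation shows that $\ln|\Theta'|$ is a Lipschitz function of $\Theta$ on each interval. By Eq. (15), $\ln|\mathcal G_\xi|$ is then determined by $\sigma$ up to a bounded error, whatever $\gamma'$ is. This proves (a) and (b).
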